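\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Sharp bounds for contracting Riemannian discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the loops in a contraction of the boundary of a Riemannian 2-disc may have to be, in terms of the boundary length $L$, the diameter $d$ and the area $A$. For thin discs we improve Papasoglu's bound $L+2d+O(\sqrt A)$ to $\max(L,d)+d+O(\sqrt A)$. For $A\geq d^2$ we obtain $L+d\log_{1+\sqrt3}(A/d^2)+O(d)$. Both follow from one formula, which is sharp for all $L,d,A$ up to an absolute constant inside a logarithm.
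\end{abstract}
\maketitle

\section{Introduction}

Consider a Riemannian 2-disc with boundary length $L$, diameter $d$ and area $A$. A question of Gromov \cite{Gr} asks whether its boundary contracts through curves of length $O(L+d)$. The examples of Frankel and Katz \cite{FK} show that it need not, so the area has to enter any estimate.

Let $h=h(L,d,A)$ be the best bound for contractions based at a prescribed boundary point. Liokumovich, Nabutovsky and Rotman \cite{LNR} proved that $\sup_L(h-L)$ has order $d\ln(\sqrt A/d)$ when $A\gg d^2$, and they placed the asymptotic coefficient between $0.788$ and $30$. For thin discs, that is for $A\ll d^2$, Papasoglu \cite{Pa} answered a question of theirs by proving
$$h\leq L+2d+1000\sqrt A .$$
By \cite{LNR} this is optimal, apart from the number $1000$, among bounds in which $h-L$ does not depend on $L$.

Here we find $h$ for all values of the three parameters. We show that
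$$h=\max(L,d)+d+d\log_{1+\sqrt3}\Big(1+\frac{\kappa A}{d\,\big(\max(L-d,0)+\min(d,\sqrt A)\big)}\Big),$$
where $\kappa$ stays between two positive absolute constants, which we do not compute. For thin discs this replaces $L+2d$ by $\max(L,d)+d$. It also shows that the error $\sqrt A$ drops to order $A/(L-d)$ once $L-d$ exceeds $\sqrt A$. For discs of large area it shows that the coefficient left open in \cite{LNR} is exactly
$$\frac{2}{\ln(1+\sqrt3)}=1.9899\ldots$$
The same coefficient is sharp for sweepouts of spheres.

We use three known results: an estimate from \cite{LNR}, a covering theorem for planar graphs \cite{CEV}, and the existence of monotone sweepouts \cite{CCMOR}. Shortening the boundary by local moves is the strategy of \cite{Pa}; our addition is a way of finding moves that are cheap. The use of the dual of a shortest path tree goes back to Gersten and Riley \cite{GR}, see also \cite{HNSS}. Our recursion on that tree resembles those used for drawing ordered trees \cite{BB}, a problem whose relation to homotopies is explained in \cite{OP}. The examples follow \cite{FK,Li}, with a different choice of tree.

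\section{Contracting thin discs}

We write $|\gamma|$ for the length of a path and $\bar\gamma$ for its reverse. The notation $\gamma\sim_H\gamma'$ means that the two paths are homotopic, with endpoints fixed, through paths of length at most $H$. Discs have piecewise smooth boundary. The letter $C$ denotes an absolute constant that may change from line to line.

\begin{Def}
For $L,d,A>0$ let $h(L,d,A)$ be the infimum of those $H$ such that $\partial D\sim_H x$ for every Riemannian disc $D$ with boundary length $L$, diameter at most $d$ and area at most $A$, and every base point $x\in\partial D$.
\end{Def}

\begin{Def}
The \textit{depth} of a disc $D$ is $\rho(D)=\max_{y\in D}\dist(y,\partial D)$.
\end{Def}

The depth does not increase when we pass to a subdisc or cut along an arc. Our upper bounds are stable under small perturbations, and we suppress additive errors that can be made arbitrarily small. So, when convenient, we round off corners and assume that the metric is analytic and the boundary is strictly convex. The latter is achieved by a conformal factor close to $1$. Shortest paths are then geodesics which do not branch and have no interior point on the boundary, and level sets of distance functions are finite graphs.

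We need the following estimate (\cite{LNR}, Theorem 1.6 B, C).

\begin{Thm}\label{LNR}
Let $D$ be a Riemannian disc and let $d_D$ be the largest distance from a point of $\partial D$ to a point of $D$. Two complementary arcs of $\partial D$ are homotopic, with endpoints fixed, through paths of length at most $2|\partial D|+686\sqrt{\area(D)}+2d_D$.
\end{Thm}

Since $d_D\leq\rho(D)+|\partial D|/2$, this bound is at most
\begin{equation}\label{cell}
3|\partial D|+686\sqrt{\area(D)}+2\rho(D).
\end{equation}

Throughout the paper we put
$$\lambda=1+\sqrt3,\qquad X=\max(L-d,0),\qquad s=\frac{A}{X+\min(d,\sqrt A)} .$$
Note that $\lambda=2+2/\lambda$. Our main result is the following.

\begin{Thm}\label{main}
There are absolute constants $c,C>0$ such that for all $L,d,A>0$
$$d\log_\lambda\Big(1+\frac{cs}{d}\Big)\leq h(L,d,A)-\max(L,d)-d\leq d\log_\lambda\Big(1+\frac{Cs}{d}\Big).$$
\end{Thm}

The upper bound is proved in this section and the next, and the lower bound in Section \ref{lower}. We start with the estimate that is sharp for $s\leq d$.

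\begin{Thm}\label{thin}
For all $L,d,A>0$ we have
$$h(L,d,A)\leq\max(L,d)+d+\frac{CA}{X+\sqrt A}.$$
\end{Thm}

\begin{Lem}\label{cross}
Let $\Delta$ be a disc of area at most $\mu$, bounded by two shortest paths issuing from $p$ and an arc $I$ joining their ends. Let $0<r\leq\dist(p,I)$. Then the two shortest paths are joined in $\Delta$ by a simple path of length at most $\sqrt\mu$ on which $\dist(p,\cdot)$ is constant, with a value in $[r-\sqrt\mu,r)$.
\end{Lem}

\begin{proof}
If $r\leq\sqrt\mu$ take the constant path at $p$. Otherwise, by the coarea formula, some level in $(r-\sqrt\mu,r)$ meets $\Delta$ in a set of length at most $\sqrt\mu$. This set separates $p$ from $I$, so it contains the required path.
\end{proof}

We call such a path a \textit{crosscut}. The next proposition combines two devices of \cite{LNR}: the reduction to regions between shortest paths, and the division of a thin region into a stack of cells.

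\begin{Prop}\label{depth}
There is an absolute constant $C_0$ such that any two paths $\gamma,\gamma'$ with the same endpoints, in a disc $D$ of area at most $A$, satisfy $\gamma\sim_H\gamma'$ with
$$H=\max(|\gamma|,|\gamma'|)+2\rho(D)+C_0\sqrt A .$$
\end{Prop}

\begin{proof}
Let $p$ be the initial point, and choose a shortest path $\sigma_q$ from $p$ to each point $q$. It is enough to deform $\gamma$ to $\sigma_{\gamma(1)}$. Without increasing lengths, deform $\gamma$ to a broken geodesic whose sides are shorter than $\sqrt A$ and are the unique shortest paths between their ends. Let $\tau$ be a side, from $q$ to $q'$. We show that $\sigma_q\tau\sim_H\sigma_{q'}$ with $H=|\sigma_q|+2\rho(D)+C\sqrt A$. Applying this to the sides in order proves the proposition, because $\sigma_q$ is no longer than the part of $\gamma$ before $q$.

If the three paths lie on one geodesic segment there is nothing to prove. Otherwise they bound a triangle. Apply Lemma \ref{cross} with $\mu=A$ and $r=\dist(p,\tau)-2i\sqrt A$, for $i=0,1,\ldots$ as long as $r>0$. The crosscuts divide the triangle into cells of perimeter at most $C\sqrt A$. Following $\sigma_q$, then a crosscut, then $\sigma_{q'}$, gives a path of length at most $|\sigma_{q'}|+\sqrt A$. These paths lead from $\sigma_q\tau$ to $\sigma_{q'}$ one cell at a time, and we cross each cell using \eqref{cell}.
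\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Put $C_1=C_0+12$ and $\rho=\rho(D)$. Let $z$ be a point at distance $\rho$ from $\partial D$, let $b_*$ be a boundary point nearest to $z$, and set
$$f=\dist(z,\cdot)-\rho .$$
Then $f\geq0$ on $\partial D$, $f(b_*)=0$, and $f\leq d-\rho$. Choose a shortest path $\sigma_b$ from $z$ to each $b\in\partial D$; these paths meet only at $z$. Cut $D$ open along $\sigma_{b_*}$.

Call an arc $I\subset\partial D$ \textit{admissible} if neither $x$ nor $b_*$ is in its interior. Together with the paths from $z$ to its ends it bounds a sector of the cut disc, whose area we denote by $\mu(I)$. If arcs have disjoint interiors, so do their sectors.

Suppose that $W$ is a subdisc of the cut disc and that $f\geq r$ on $\partial W$. A shortest path from $z$ to any $y\in W$ meets $\partial W$, so $\dist(y,\partial W)\leq d-\rho-r$. Also $\rho(W)\leq\rho$. Adding these, we get
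\begin{equation}\label{half}
2\rho(W)\leq d-r .
\end{equation}

\begin{Lem}\label{move}
Let $I$ be an admissible arc from $b'$ to $b''$, let $r=\min_If$ and let $\mu=\mu(I)$. There is a path $I'$ from $b'$ to $b''$ in the sector of $I$, on which $f\geq r-\sqrt\mu$, such that
$$|I'|\leq f(b')+f(b'')-2r+3\sqrt\mu$$
and $I\sim_HI'$ with $H=\max(|I|,|I'|)+d-r+C_1\sqrt\mu$.
\end{Lem}

\begin{proof}
Take a crosscut of the sector on which $r-\sqrt\mu\leq f<r$. Let $I'$ descend along $\sigma_{b'}$, follow the crosscut, and ascend along $\sigma_{b''}$. Apply Proposition \ref{depth} and \eqref{half} to the disc between $I$ and $I'$.
\end{proof}

\begin{Lem}\label{finish}
Let $\gamma$ be obtained from $\partial D$ by replacing finitely many admissible arcs $I$, with disjoint interiors, by the paths $I'$. Then $\gamma\sim_Hx$ with $H=\max(|\gamma|,d)+d+C_1\sqrt A$.
\end{Lem}

\begin{proof}
If $\rho\leq2\sqrt A$ this follows from Proposition \ref{depth}. Otherwise Lemma \ref{cross}, applied to the whole cut disc, gives a crosscut $\omega$ with $|\omega|\leq\sqrt A$ on which $-2\sqrt A\leq f<-\sqrt A$. In $D$ it is a simple closed curve bounding a disc $D_0$ around $z$. Let $D_1$ be the rest of the cut disc. By \eqref{half}, $2\rho(D_1)\leq d+2\sqrt A$.

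Split $\gamma$ at $b_*$ as $\gamma^+\gamma^-$. As $f\geq-\sqrt A$ on $\gamma$, both parts are paths in $D_1$. Let $\eta$ be the part of $\bar\sigma_x$ from $x$ to $\omega$. Then
$$|\eta|=\dist(x,\omega)\leq f(x)+2\sqrt A\leq|\gamma^\pm|+2\sqrt A .$$
Travelling along $\omega$ and the two sides of the cut, join the end of $\eta$ to the end of $\gamma^+$ by a path $\alpha^+$ in $D_1$, and the start of $\gamma^-$ to the end of $\eta$ by a path $\alpha^-$ in $D_1$. Each has length at most $3\sqrt A$. Use Proposition \ref{depth} in $D_1$ to deform $\gamma^+$ to $\eta\alpha^+$, and then $\gamma^-$ to $\alpha^-\bar\eta$. The loops have length at most $|\gamma|+d+C_1\sqrt A$.

After cancelling a backtrack along the cut, $\alpha^+\alpha^-$ is a loop in $D_0$ of length at most $\sqrt A$. Contract it in $D_0$ by Proposition \ref{depth}, and retract $\eta$. A path from $x$ to a point of $D_0$ meets $\omega$, so $|\eta|+\rho(D_0)\leq d$. Hence these loops have length at most $2d+C_1\sqrt A$.
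\end{proof}

We return to the theorem. If $X\leq400C_1^2\sqrt A$, it follows from Lemma \ref{finish} with $\gamma=\partial D$. So assume that $X>400C_1^2\sqrt A$, and put
$$\delta=400C_1^2A/X\leq\sqrt A,\qquad u_0=C_1\sqrt A .$$
If $2\rho+u_0\leq d$, Proposition \ref{depth} gives the bound $L+d$. So assume the contrary. Then $f(x)\leq d-\rho\leq(d+u_0)/2$.

We will use Lemma \ref{move} to shorten $\partial D$ by at least $u_0$, through loops of length at most $L+d+\delta$. Since $X\geq u_0$, Lemma \ref{finish} then contracts the new loop through loops of length at most $L+d$, which completes the proof.

Let $I_0$ be the component of $\partial D\cap\{f\geq u_0\}$ containing $x$, or $I_0=\{x\}$ if $f(x)<u_0$.

\textit{Case 1: $|I_0|\geq d+X/2$.} One of the two arcs into which $x$ divides $I_0$, say $I$, has length at least $d/2+X/4$. Lemma \ref{move} applies with $r=u_0$ and gives
$$|I'|\leq f(x)-u_0+3\sqrt A\leq d/2+3\sqrt A\leq|I|-u_0 .$$
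The loops in this move have length at most $L+d$.

\textit{Case 2: $|I_0|<d+X/2$.} The rest of the boundary is longer than $X/2$. Dividing it at $b_*$, we find an admissible arc $J$ with $|J|\geq X/4$ and $f\leq u_0$ at both ends. Identify $J$ with an interval by arclength, and put $g=f+\delta$.

Call $b\in J$ a \textit{summit} if $g(b')\leq g(b)+|b-b'|/2$ for all $b'\in J$. Given $b_0\in J$, a point $b$ maximizing $g(b)-|b-b_0|/2$ is a summit, and $|b-b_0|\leq2g(b)$. For a summit $b$ let $I_b=\{b'\in J:|b'-b|\leq g(b)/2\}$.

Choose summits $b_1,b_2,\ldots$ successively, each with the largest value $u_j=g(b_j)$ subject to the arcs $I_j=I_{b_j}$ having disjoint interiors. The process stops because $g\geq\delta$. For every summit $b$ there is a $j$ with $g(b)\leq u_j$ and $|b-b_j|\leq u_j$. Thus the intervals of radius $3u_j$ about the $b_j$ cover $J$, and $\sum u_j\geq X/24$.

We discard two kinds of arcs. At most two of the $I_j$ contain an end of $J$. Each of these has $u_j\leq u_0+\delta+u_j/2$, so $u_j\leq4u_0$. The arcs with $C_1\sqrt{\mu(I_j)}>u_j/2$ satisfy $u_j\leq u_j^2/\delta\leq4C_1^2\mu(I_j)/\delta$, so they contribute at most $X/100$ to the sum. For the remaining arcs
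$$\sum u_j\geq X/24-8u_0-X/100\geq X/50 .$$

Let $I$ be a remaining arc, with midpoint $b$, ends $b',b''$ and length $u=g(b)$. Let $f$ attain its minimum $r$ on $I$ at $m$, say between $b$ and $b''$. Since $b$ is a summit and $f$ is $1$-Lipschitz,
$$f(b')+f(b'')-2r\leq u/4+|b-m|+|m-b''|=3u/4 .$$
Also $3\sqrt{\mu(I)}\leq u/8$, so $|I'|\leq7u/8$. Finally $r\geq u/2-\delta$, so $C_1\sqrt{\mu(I)}-r\leq\delta$. We may therefore replace the remaining arcs one at a time, through loops of length at most $L+d+\delta$. The total gain is at least $X/400\geq u_0$.
\end{proof}

\section{Contracting thick discs}

In this section we prove the estimate that is sharp for $s\geq d$.

\begin{Thm}\label{thick}
For all $L,d,A>0$ we have
$$h(L,d,A)\leq L+d\log_\lambda\Big(1+\frac{A}{d\max(L,d)}\Big)+Cd .$$
\end{Thm}

We use the following theorem of Chepoi, Estellon and Vax\`es \cite{CEV}.

\begin{Thm}\label{CEV}
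There is an integer $N$ such that, for every $R$, the vertices of any finite planar graph of diameter at most $2R$ can be covered by $N$ balls of radius $R$.
\end{Thm}

It follows that a Riemannian disc of diameter at most $d$ is covered by $N$ balls of radius $d/2+\epsilon$, for any $\epsilon>0$. To see this, take a fine triangulation, add shortest paths between all pairs of its vertices, and subdivide the edges of the resulting plane graph into very short pieces of almost equal length.

The main step is an estimate in terms of depth.

\begin{Prop}\label{log}
Let $D$ be a disc with boundary length $L$, area at most $A$ and depth at most $\rho$, and let $x\in\partial D$. Then $\partial D\sim_Hx$ with
$$H=2\rho\log_\lambda(1+A/\rho^2)+C(\rho+L).$$
\end{Prop}

\begin{proof}
Put $k=\lceil\log_\lambda(1+A/\rho^2)\rceil$, and let $\epsilon$ be much smaller than $\rho/k$ and $L\lambda^{-k}$. Triangulate $D$ by almost flat triangles of diameter less than $\epsilon$, so that $x$ is a vertex and each vertex is joined to $\partial D$ by an edge path of length at most $\rho+\epsilon$. For instance, add to a fine triangulation shortest paths from its vertices to $\partial D$, and subdivide the faces by diagonals.

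Choose shortest edge paths from all vertices to $\partial D$ so that they form a forest $F$. Cutting along $F$ gives a triangulated polygon $\Pi$ with no interior vertices. Number its corners $0,\ldots,n$ in order, so that the corner $0$ lies at $x$ and the side $0n$ is an edge of $\partial D$. Let $\tau_i$ be the path in $F$ from a point $b_i\in\partial D$ to the corner $i$. The points $b_0,\ldots,b_n$ go once around $\partial D$, with repetitions. Let $\beta_{ij}$ be the boundary arc from $b_i$ to $b_j$ that avoids the side $0n$. If $ij$ is an edge of $\Pi$ (a side or a diagonal), or if $i=j$, let $\gamma_{ij}$ consist of $\tau_i$, the edge $ij$ and $\bar\tau_j$. Its length is at most $2\rho+3\epsilon$.

We consider two kinds of subpolygons, which we call \textit{blocks}. They are allowed to contain no triangles.
\begin{itemize}
\item The \textit{cap} below an edge $ij$, $i<j$, has corners $i,\ldots,j$. Its \textit{weight} is its area divided by $A$, plus $|\beta_{ij}|/L$. We mark one of its corners and denote it by both $i'$ and $j'$.
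\item The \textit{band} between edges $ij$ and $i'j'$, where $i\leq i'<j'\leq j$, has corners $i,\ldots,i',j',\ldots,j$. Its weight is the difference of the weights of the caps below $ij$ and $i'j'$.
\end{itemize}
For a block of weight $w$ we have $|\beta_{ii'}|+|\beta_{j'j}|\leq Lw$.

A \textit{leash} for a block is a continuous family of paths in $D$ from $\beta_{ii'}$ to $\beta_{jj'}$, whose initial point travels along $\gamma_{ij}$. The terminal point travels along $\gamma_{i'j'}$ for a band, and stays fixed for a cap. The \textit{height} of the leash is the supremum of the lengths of its paths. The marked corner of a cap can be changed by appending a boundary arc, which adds at most $Lw$ to the height.

Put $\theta_m=2\lambda^{-m}$. A block has \textit{order} $m$ if it is a cap of weight at most $\theta_m$ or a band of weight at most $2\theta_m/\lambda$. Blocks with no triangles have order $m$ for all $m\leq k$. Let $H_m$ be the infimum of the numbers $H$ such that every block of order $m$ has a leash of height at most $H$. We claim that
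\begin{equation}\label{rec}
H_k\leq C(\rho+L),\qquad H_m\leq H_{m+1}+2\rho+3\epsilon+3L\theta_m\quad(m<k).
\end{equation}
These inequalities give $H_0\leq2\rho k+C(\rho+L)$. The polygon $\Pi$, marked at $0$, is a cap of order $0$. Closing up the paths of its leash along the side $0n$ gives a family of loops from $x$ to $\partial D$. So it remains to prove \eqref{rec}.

Let $P$ be a block of order $k$. Its area is at most $2\rho^2$. Consider the loop $\gamma_{ij}\beta_{jj'}\bar\gamma_{i'j'}\bar\beta_{ii'}$, omitting $\gamma_{i'j'}$ for a cap. If $P$ has no triangles, this loop cancels to a point. Otherwise the triangles of $P$ form one face of the connected graph $\partial D\cup\gamma_{ij}\cup\gamma_{i'j'}$. Cut open along this graph, the face is a disc of depth at most $\rho$ and perimeter at most $C(\rho+L)$, and its boundary differs from our loop only by backtracks. By \eqref{cell},
$$\bar\gamma_{ij}\beta_{ii'}\gamma_{i'j'}\sim_{C(\rho+L)}\beta_{jj'} .$$
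The path on the left is obtained from $\beta_{ii'}$ by dragging its endpoints. This proves the first inequality of \eqref{rec}.

For the second we need strips. A \textit{strip} in a block $P$ is a sequence of distinct triangles of $P$, consecutive ones sharing an edge, together with a corner $p$ of the first triangle and a corner $q>p$ of the last. If $P$ is a band we require $p\leq i'$ and $q\geq j'$. If $P$ is a cap we take $p$ as its marked corner.

The boundary of the strip consists of two edge paths from $p$ to $q$. The \textit{lower} one passes through the corners of the strip that lie between $p$ and $q$, and the \textit{upper} one through the others. Each edge of these paths cuts off a block from $P$. One edge of the upper path cuts off a band adjacent to $ij$. If $P$ is a band, one edge of the lower path cuts off a band adjacent to $i'j'$. All other edges cut off caps.

\begin{Lem}\label{strip}
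Let $m<k$, and let $P$ have order $m$ but not order $m+1$. Then $P$ contains a strip such that all the blocks it cuts off have order $m+1$.
\end{Lem}

\begin{proof}
Write $\theta=\theta_{m+1}$. Call a cap \textit{heavy} if its weight exceeds $\theta$, and in that case also call its top triangle heavy.

Suppose that $P$ is a cap. Its weight is at most $\lambda\theta<3\theta$, so it has either one or two minimal heavy subcaps. If there is one, the heavy triangles form a strip. It cuts off caps that are not heavy and a band of weight $0$. If there are two, take the strip joining their top triangles. Again it cuts off no heavy cap, and the band it cuts off has weight less than $\lambda\theta-2\theta=2\theta/\lambda$. In both cases $p,q$ may be any distinct corners of the end triangles, after reversing the strip if necessary.

Suppose that $P$ is a band, so that its weight is at most $2\theta$. Its \textit{spine} is the sequence of triangles leading from $ij$ to $i'j'$. A cap is attached to the third side of each spine triangle, and at most one of these caps is heavy. If none is, take the spine, with $p=i$ and $q=j'$.

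Otherwise let the heavy cap be attached to the spine triangle $\Delta$. By symmetry we may assume that its corners lie in $[i,i']$. Its heavy triangles form a single chain. The bands above and below $\Delta$ have total weight less than $\theta$, so one of them has weight less than $\theta/2<2\theta/\lambda$. Start at the far end of the chain, go to $\Delta$, and follow the spine through the other band. Let $p$ be any corner of the first triangle, and let $q$ be $j$ or $j'$, according to the end of the spine we reach. This strip cuts off the light band, a band of weight $0$, and caps that are not heavy.
\end{proof}

We construct a leash for $P$ from such a strip. Move a corner $u$ along the upper path and a corner $v$ along the lower path, from $(p,p)$ to $(q,q)$, so that $uv$ runs through the interior edges of the strip in order. At each step one of $u,v$ moves along one edge, and the corners involved lie in a common triangle. To the position $(u,v)$ we assign the path
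$$\beta_{au}\,\gamma_{uv}\,\beta_{va'} .$$
Here $a=i$ if $u\leq p$ and $a=j$ if $u\geq q$, while $a'=i'$ if $v\leq i'$ and $a'=j'$ if $v\geq j'$. Each of the two boundary arcs has length at most $L\theta_m$. The first and last of these paths reduce to $\beta_{ii'}$ and $\beta_{jj'}$ by cancelling backtracks.

Consider a step from $u$ to $u^+$; the steps of $v$ are symmetric. If the edge $uu^+$ cuts off a band, take a leash for this band. If it cuts off a cap, mark the cap at $u$, take its leash in the appropriate direction, and precede each path by $\beta_{au}$. In either case we obtain a family of paths whose terminal point $y$ travels along $\gamma_{uu^+}$. It starts with $\beta_{au}$ and, after cancelling a backtrack, ends with the corresponding arc for $u^+$. Its initial point travels along $\gamma_{ij}$ in the first case and is fixed in the second.

Continue each of these paths from $y$ to $b_v$ as follows: go along $\tau_u$ or $\tau_{u^+}$ to the triangle containing $u,u^+,v$, cross the triangle to $v$, and follow $\bar\tau_v$. This continuation depends continuously on $y$, changes from $\gamma_{uv}$ to $\gamma_{u^+v}$, and has length at most $2\rho+3\epsilon$. Finally append $\beta_{va'}$.

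Together the steps form a leash for $P$ of height at most $H_{m+1}+2\rho+3\epsilon+2L\theta_m$. A change of the marked corner adds at most $L\theta_m$. This proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Put $n=\max(1,\lfloor L/3d\rfloor)$. Starting at $x$, divide $\partial D$ into $n$ equal arcs, and join the division points to $x$ by shortest paths. This divides $D$ into $n$ sectors of perimeter at most $8d$. As they are cut out by shortest paths, the sectors have intrinsic diameter at most $d$.

Consider a sector of area $a$. Cover it by $N$ balls of radius $d/2+\epsilon$, and slit it along disjoint, nearly shortest paths from the centres to its boundary. The slit sector has depth at most $d/2+\epsilon$ and perimeter at most $Cd$. By Proposition \ref{log}, its arc of $\partial D$ can be deformed to the union of its two sides through paths of length at most $d\log_\lambda(1+a/d^2)+Cd$. If $n>1$ this shortens the loop by at least $d$.

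Treat the sectors in order of increasing area. The area of the $i$-th is at most
$$\frac{A}{n-i+1}\leq\frac{iA}{n}\leq\frac{\lambda^{i-1}A}{n},$$
and when we reach it the loop has length at most $L-(i-1)d$. So all loops have length at most $L+d\log_\lambda(1+A/nd^2)+Cd$, where $nd\geq\max(L,d)/6$. The final loop consists of backtracks.
\end{proof}

The upper bound in Theorem \ref{main} now follows. If $s\leq d$, use Theorem \ref{thin} and the inequality $Ct\leq\log_\lambda(1+\lambda^Ct)$ for $0\leq t\leq1$. If $s>d$, then $A>d^2$ and $s=A/\max(L,d)$. In that case use Theorem \ref{thick} and the inequality $\lambda^C(1+t)\leq2\lambda^Ct$ for $t\geq1$.

\section{Discs that are hard to contract}\label{lower}

A \textit{sweepout} of a Riemannian sphere $M$ is a family of closed curves, beginning and ending with constant curves, that defines a map $S^2\to M$ of degree $\pm1$. Its \textit{width} is the supremum of the lengths of its curves. A continuous sweepout can be made smooth, with an arbitrarily small increase of width, by inscribing geodesic polygons. We use the following result (\cite{CCMOR}, Theorem 1.2).

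\begin{Thm}\label{mono}
If $M$ has a sweepout of width less than $H$, then there is a diffeomorphism from the round sphere to $M$ that takes every parallel to a curve of length less than $H$.
\end{Thm}

\begin{Prop}\label{sphere}
For every integer $k\geq1$ and every small $\epsilon>0$ there is a Riemannian sphere $M$, with a point $p$, such that:
\begin{enumerate}
\item $\area(M)\leq C\lambda^k$, and every point is within $1/2+3\epsilon$ of $p$;
\item the closed ball of radius $1/2$ about $p$ is a disc whose radial contraction does not increase lengths;
\item every sweepout of $M$ has width at least $k$.
\end{enumerate}
\end{Prop}

\begin{proof}
We define rooted plane trees $S_k$. The trees $S_1$ and $S_2$ are single vertices. To form $S_{k+1}$, draw a path $q_1q_2v$ downwards from the root $q_1$. Attach copies $B_1,B_2$ of $S_{k-1}$ to $q_1,q_2$ respectively, \textit{both on the left of the path}, and attach two copies $B_3,B_4$ of $S_k$ to $v$. Each copy is attached by a new edge, its \textit{stem}, which enters its root from above. The numbers of vertices satisfy $N_{k+1}=2N_k+2N_{k-1}+3$, so $N_k\leq2\lambda^k$.

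Let $T$ consist of three copies of $S_k$ attached to a new vertex, with all edges of length $2$. Let $\Sigma$ be the circle obtained by walking around $T$. Take the flat cylinder $\Sigma\times[0,1/2+\epsilon]$ and glue $\Sigma\times\{0\}$ onto $T$. Close the other end with a lid $dr^2+\psi(r)^2d\phi^2$, $0\leq r\leq\epsilon$, where $\psi$ is nondecreasing, and let $p$ be its centre. Smooth the cone points at the vertices of $T$ in very small neighbourhoods. The resulting sphere $M$ satisfies (1) and (2).

Disjoint subtrees of $T$ are at distance at least $1$ in $M$. Indeed, a path joining them either reaches the lid and returns, or projects to a path in $T$ that covers a whole edge.

Suppose that (3) fails. Theorem \ref{mono} gives a function $f$ on $M$ with two critical points, whose other level sets are circles $\Gamma_t$ of length less than $k$. After a small perturbation the critical points are not on $T$, the restriction $f|_T$ is piecewise strictly monotone, and its values at vertices and local extrema are all distinct.

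Let $B\subset T$ be one of the copies of some $S_j$ in the construction. Let $U$ be the tree that remains when $B$ and the interior of its stem are deleted. Denote by $m_t(B)$ the total length of those components of $\Gamma_t\setminus U$ that meet $B$.

\begin{Lem}\label{count}
If $B$ is a copy of $S_j$ and $f(B)\subset f(U)$, then $m_t(B)\geq j$ for some $t\in f(B)$.
\end{Lem}

\begin{proof}
For $t\in f(B)$ the circle $\Gamma_t$ meets both $B$ and $U$, so $m_t(B)\geq2$. This settles the case $j\leq2$. Suppose now that $B$ is a copy of $S_{j+1}$, $j\geq2$, with the notation above. Let $U_i\supset U$ be the tree complementary to $B_i$. By induction there are $t_i\in f(B_i)$ such that $m_{t_i}(B_i)$ is at least $j-1$ for $i=1,2$, and at least $j$ for $i=3,4$.

Call a closed arc of $\Gamma_{t_i}$ \textit{free} for $B_i$ if it misses $B_i$, its interior misses $U$, both its ends are in $U_i$, and one of them is in $B$. The interior of a free arc is counted in $m_{t_i}(B)$ but not in $m_{t_i}(B_i)$. Everything counted in $m_{t_i}(B_i)$ is also counted in $m_{t_i}(B)$. So it suffices to find two free arcs with disjoint interiors for $B_1$ or for $B_2$, or one free arc for $B_3$ or for $B_4$, each of length at least $1$.

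Let $V$ be the subtree formed by $v,B_3,B_4$ and their stems. Deleting the closed edge $q_1q_2$ from $T$ leaves four components $T_U,T_1,T_2,T_V$, containing $U,B_1,B_2,V$ respectively. They occur in this cyclic order around the edge. A \textit{bridge} is an arc of a level circle that meets $T$ exactly in its ends.

There cannot be both a bridge from $T_2$ to $T_U$ and a bridge from $T_1$ to $T_V$. Two such bridges would be disjoint. Closing them up in $T$ and collapsing the edge $q_1q_2$, we would obtain two closed curves on a sphere that cross exactly once. So one of the following cases occurs.

\textit{Case 1: there is no bridge from $T_2$ to $T_U$.} Take a component of $\Gamma_{t_2}\setminus U$ that meets $B$. From each of its two ends follow it until it first reaches $B$. The preceding point of $T$ lies in $T_U$, so the point reached is not in $T_2$. We obtain two free arcs for $B_2$ with disjoint interiors, each joining $U$ to $B$.

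\textit{Case 2: there is no bridge from $T_1$ to $T_V$, and $t_1\in f(V)$.} From a point of $\Gamma_{t_1}\cap V$ follow the circle in both directions until it first reaches the subtree $T\setminus T_V$, which contains $U$. The preceding point of $T$ lies in $T_V$, so the point reached is not in $T_1$. We obtain two free arcs for $B_1$ with disjoint interiors, each joining $V$ to $T\setminus T_V$.

\textit{Case 3: $t_1\notin f(V)$.} Changing the sign of $f$ and exchanging $B_3,B_4$ if necessary, assume that $t_1<\min f(V)$ and $\max f(B_3)<\max f(B_4)$. Let $Q\subset B$ be the path from a point of $B_1\cap\Gamma_{t_1}$ to the highest point of $B_4$. It misses $B_3$ and its stem, and $f(B_3)$ lies in the interior of $f(Q)\subset f(U)$.

Each of $Q$ and $U$ contains an arc crossing the annulus $f^{-1}(f(Q))$. These two arcs divide the annulus into two discs, one of which misses the connected set $B_3$. The level $t_3$ separates the two ends of that disc, so it contains an arc in the disc from $Q$ to $U$. Stopped at its first point of $U$, this arc is free for $B_3$.

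In each case the free arcs join disjoint subtrees, so they have length at least $1$.
\end{proof}

One of the three copies $B$ of $S_k$ in $T$ contains, together with the interior of its stem, neither the maximum nor the minimum of $f|_T$. For this copy $f(B)\subset f(U)$. By Lemma \ref{count} some $\Gamma_t$ has length at least $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Normalize $d=1$. Arbitrarily small errors in the diameter, the area and the boundary length can be removed by rescaling, so we suppress them. It is enough to make the boundary length at most $L$. It can then be raised to $L$ by stretching the metric along the boundary in a very thin collar, which shortens no curve.

We use the following construction twice. Let $Y$ be a metric tree, possibly a point, with spheres $M_1,\ldots,M_n$ from Proposition \ref{sphere} attached at their points $p_j$. Let $\Theta\subset Y$ be a finite tree containing a point $x$. Replace the edges of $Y$ by thin tubes and the points of attachment by thin necks, and cut the resulting sphere open along a copy of $\Theta$. This gives a disc $D$ with boundary length $2|\Theta|$, whose area is the sum of the areas of the $M_j$. There is a natural almost $1$-Lipschitz map $\pi:D\to Y$. Let $\pi_j$ be its composition with the retraction onto $M_j$. We take the base point of $D$ over $x$.

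Suppose that $Z_1,\ldots,Z_n\subset D$ are closed connected sets that meet $\partial D$ and miss the base point, and let $\gamma_t$ be a based contraction of $\partial D$. Looking just after the first moment at which $\gamma_t$ leaves one of these sets, we find $t_0$ and $j$ with two properties. The loop $\gamma_{t_0}$ misses $Z_j$, and every $\gamma_t$ with $t\leq t_0$ comes as close as we like to all the $Z_i$. Since $Z_j$ is connected and meets $\partial D$, the loop $\gamma_{t_0}$ has winding number zero about its points. Hence
\begin{equation}\label{degree}
\text{the homotopy }(\gamma_t)_{t\leq t_0}\text{ has degree }\pm1\text{ over the interior of }Z_j .
\end{equation}

Let $K\geq1$ be a large absolute constant, to be fixed in the first case.

\textit{Case 1: $s>K$.} Here $A>1$ and $s=A/\max(L,1)$. Put $n=\max(1,\lfloor L\rfloor)$, so that $ns\leq A$. Proposition \ref{sphere} provides a sphere of area at most $s$ with $k\geq\log_\lambda s-C$. Let $Y$ be the wedge of $n$ copies of it at $x$.

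If $L\geq1$, let $\Theta$ consist of one radius of length $1/2$ in each sphere. The disc $D$ has diameter at most $1$. Let $Z_i$ be the part of $D$ over the complement of the open ball of radius $1/2$ in $M_i$. The loops $\pi_j\gamma_0$ and $\pi_j\gamma_{t_0}$ lie in the closed ball, and we contract them radially. By \eqref{degree} this completes $(\pi_j\gamma_t)_{t\leq t_0}$ to a sweepout of $M_j$, so $|\pi_j\gamma_t|\geq k$ for some $t\leq t_0$. At that time $\gamma_t$ also has length at least $1$ in each of the other spheres. Thus $|\gamma_t|\geq k+n-1$.

If $L<1$, let $\Theta$ be a short piece of a radius. Then any contraction of $\partial D$ gives a sweepout of $M_1$, and so contains a loop of length at least $k$.

In both situations
$$h\geq\max(L,1)+1+\log_\lambda s-C_2$$
for an absolute constant $C_2$. We fix $K\geq2\lambda^{C_2}$. Then $\log_\lambda s-C_2\geq\log_\lambda(1+s/K)$.

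\textit{Case 2: $s\leq K$.} Note that $Xs\leq A$ and $s^2\leq K^2A$. Put $R=c_1s$, where $c_1$ is a small absolute constant, and $n=\max(1,\lceil X/R\rceil)$. Rescale the sphere of Proposition \ref{sphere} with $k=3$ so that all its points are within $R$ of $p$ and all its sweepouts have width at least $5R$. The total area of $n$ copies is at most $C(XR+R^2)$. For small $c_1$ this is at most $A$, and $R\leq1/4$.

Let $Y$ consist of a trunk of length $1/2$ starting at $x$, followed by $n$ branches of length $1/2-R$, each ending in a copy of this sphere. Its diameter is at most $1$. If $L\leq1$, let $\Theta$ be the initial segment of the trunk of length $L/2$. If $L>1$, let $\Theta$ be the trunk together with an initial segment of length $X/2n\leq R/2$ of each branch. Let $Z_i$ be the part of $D$ from the $i$-th tip of $\Theta$ onwards.

The loops $\pi_j\gamma_0$ and $\pi_j\gamma_{t_0}$ are constant. So by \eqref{degree}, $|\pi_j\gamma_t|\geq5R$ for some $t\leq t_0$. At that time $\pi\gamma_t$ also runs at least twice over the union of $\Theta$ and the path from $x$ to $p_j$. Its length is therefore at least
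$$2(1-R)+5R\quad\text{if }L\leq1,\qquad L+2(1/2-3R/2)+5R\quad\text{if }L>1 .$$
Thus $h\geq\max(L,1)+1+2c_1s$, and $2c_1s\geq\log_\lambda(1+2c_1s)$.
\end{proof}

Applying Theorem \ref{thick} to the complement of a small ball, and rescaling the spheres of Proposition \ref{sphere}, we also obtain the following.

\begin{Cor}
A Riemannian sphere of diameter at most $d$ and area at most $A$ has a sweepout, by loops based at any given point, of width at most $d\log_\lambda(1+A/d^2)+Cd$. For all $d,A>0$ there is such a sphere on which every sweepout, based or not, has width at least $d\log_\lambda(1+A/d^2)-Cd$.
\end{Cor}

\section{Discussion}

The number $1+\sqrt3$ reflects the planar order of a tree. In Lemma \ref{count}, two branches on the same side of a path force an extra crossing, and Lemma \ref{strip} shows that no configuration does better.

Theorem \ref{main} leaves the constant inside the logarithm undetermined. In the thin limit this constant is the coefficient of $\sqrt A$, and our proof gives no useful numerical value for it.

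\begin{Qu}
Fix $L<d$. Does $(h(L,d,A)-2d)/\sqrt A$ converge as $A\to0$, and if so, to what?
\end{Qu}

In the opposite limit the constant contributes a term of order $d$. Our examples come in sizes that grow by the factor $\lambda$, so this term may oscillate.

\begin{Qu}
Fix $L$ and $d$. Does $h(L,d,A)-d\log_\lambda(A/d^2)$ converge as $A\to\infty$?
\end{Qu}

\begin{thebibliography}{99}

\bibitem{BB} J. Batzill, T. Biedl, {\em Order-preserving drawings of trees with approximately optimal height (and small width)}, arXiv:1606.02233.

\bibitem{CCMOR} E. W. Chambers, G. R. Chambers, A. de Mesmay, T. Ophelders, R. Rotman, {\em Constructing monotone homotopies and sweepouts}, J. Differential Geom. 119 (2021), 383--401; arXiv:1704.06175.

\bibitem{CEV} V. Chepoi, B. Estellon, Y. Vax\`es, {\em Covering planar graphs with a fixed number of balls}, Discrete Comput. Geom. 37 (2007), 237--244.

\bibitem{FK} S. Frankel, M. Katz, {\em The Morse landscape of a Riemannian disc}, Ann. Inst. Fourier 43 (1993), 503--507.

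\bibitem{GR} S. Gersten, T. Riley, {\em Filling length in finitely presentable groups}, Geom. Dedicata 92 (2002), 41--58.

\bibitem{Gr} M. Gromov, {\em Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{HNSS} S. Har-Peled, A. Nayyeri, M. Salavatipour, A. Sidiropoulos, {\em How to walk your dog in the mountains with no magic leash}, Discrete Comput. Geom. 55 (2016), 39--73.

\bibitem{Li} Y. Liokumovich, {\em Surfaces of small diameter with large width}, arXiv:1307.2306.

\bibitem{LNR} Y. Liokumovich, A. Nabutovsky, R. Rotman, {\em Contracting the boundary of a Riemannian 2-disc}, Geom. Funct. Anal. 25 (2015), 1543--1574; arXiv:1205.5474.

\bibitem{OP} T. Ophelders, S. Parsa, {\em Minimum height drawings of ordered trees in polynomial time: homotopy height of tree duals}, Proc. SoCG 2022; arXiv:2203.08364.

\bibitem{Pa} P. Papasoglu, {\em Contracting thin disks}, arXiv:1309.2967.

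\end{thebibliography}
\end{document}
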